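\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\allowdisplaybreaks[1]

\title{Complete blow-up and exact lifespan asymptotics for reaction-diffusion equations with space-time fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-negative solutions on $\R^d$ of
$$\partial^\beta_tV=-(-\Delta)^{\alpha/2} V+I^{1-\beta}_t[V^{1+\eta}].$$
Asogwa, Foondun, Mijena and Nane proved that for $\eta\le\alpha/(\beta d)$ every non-trivial solution is identically infinite after some time. We identify this time in the whole blow-up range, which is $\eta\le\eta_c=\max\{\alpha/(\beta d),\,1/\beta-1\}$. We first show that it is the first time at which the solution is unbounded. For initial data $\eps\varphi$ with $\varphi$ bounded and integrable, we then find the leading term as $\eps\to0$, constant included, of this time when $\eta<\eta_c$ and of its logarithm when $\eta=\eta_c$. There are six regimes, and four of them have no counterpart for the heat equation. In two of these the constant depends on the shape of $\varphi$ and not only on its mass. In another, the logarithm of the lifespan has order $\eps^{-\eta/2}$.
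\end{abstract}

\section{Introduction and main results}

All non-trivial non-negative solutions of
\begin{equation}\label{heat}
\partial_tu=\Delta u+u^{1+\eta},\qquad x\in\R^d,
\end{equation}
blow up if and only if $\eta\le 2/d$; see \cite{Fujita}, \cite{Haya} and \cite{KST}. Two finer questions then arise. The first is whether the blow-up is \emph{complete}, that is, whether the solution is identically infinite as soon as it has become unbounded. This question goes back to Baras and Cohen \cite{BC}, and for large $\eta$ the answer can be negative \cite{GV}. The second is how long a small solution lives. Lee and Ni \cite{LN} found the order of the lifespan, and Dickstein \cite{Dick} studied its limit for $\eta<2/d$ by rescaling the initial function to a Dirac mass. For the fractional Laplacian, see Hisa and Ishige \cite{HI}.

We answer both questions, in the Fujita range, for the equation
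\begin{equation}\label{pde}
\partial^\beta_tV=-(-\Delta)^{\alpha/2} V+I^{1-\beta}_t[V^{1+\eta}],\qquad V(0,\cdot)=V_0 .
\end{equation}
Here $\alpha\in(0,2]$, $\beta\in(0,1)$, $d\ge1$, $\partial_t^\beta$ is the Caputo derivative and $I_t^{1-\beta}$ is the Riemann--Liouville integral. Throughout, $p:=1+\eta$. As in Asogwa, Foondun, Mijena and Nane \cite{AFMN}, \eqref{pde} is understood as the integral equation
\begin{equation}\label{mild}
V(t)=G(t)*V_0+\int_0^tG(t-t')*V(t')^{p}\d t',
\end{equation}
where $G(t,x)$ is the heat kernel of $\partial_t^\beta+(-\Delta)^{\alpha/2}$ and $*$ is convolution in space. The function $V_0$ is non-negative, bounded and measurable. The Picard iterates $V^{(n)}$, started from zero, increase to the \emph{minimal solution} $V$. It takes values in $[0,\infty]$ and lies below every non-negative supersolution. Minimal solutions of the other integral equations below are defined in the same way. The \emph{lifespan} is
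$$T(V_0):=\sup\{t>0:\ V\text{ is bounded on }(0,t)\times\R^d\}.$$

The main theorem of \cite{AFMN} says that if $\eta\le\alpha/(\beta d)$ and $V_0\not\equiv0$, then $V(t,\cdot)\equiv\infty$ for all $t$ beyond some unspecified $t_0$. For $\alpha=2$, critical exponents for memory terms of general order were found by Li and Zhang \cite{LZ}, \cite{ZL}. They followed Cazenave, Dickstein and Weissler \cite{CDW}, who discovered that such exponents need not be given by scaling. For the different equation without $I_t^{1-\beta}$, Hisa and Kojima \cite{HK} obtained lifespan bounds, and Fino and Majdoub \cite{FM} recently described a local blow-up mechanism for time-dependent sources. We know of no sharp lifespan estimate for \eqref{pde}, even up to constants, and of no result relating $t_0$ to $T(V_0)$. Our results are as follows.

\begin{itemize}
\item One can take $t_0=T(V_0)$, for every $\eta$ for which all non-trivial solutions blow up.
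\item In the same range, we determine the asymptotics of $T(\eps\varphi)$ with the exact constant.
\end{itemize}

Set
$$\eta_c:=\max\Big\{\frac{\alpha}{\beta d},\ \frac1\beta-1\Big\}.$$

\begin{theorem}\label{thm-complete}
Let $0<\eta\le\eta_c$ and suppose that $V_0$ is not zero almost everywhere. Then $0<T(V_0)<\infty$ and
$$V(t,x)=\infty\qquad\text{for all }t>T(V_0)\text{ and all }x\in\R^d .$$
If $\eta>\eta_c$, then $T(V_0)=\infty$ whenever $\|V_0\|_1+\|V_0\|_\infty$ is small enough.
\end{theorem}

The new point is completeness. The value of $\eta_c$ is the one to be expected from the works just cited. It does show that Theorem 1.2 of \cite{AFMN}, which asserts global existence for every $\eta>\alpha/(\beta d)$, needs the further hypothesis $\eta>1/\beta-1$. Without it, the conditions on the exponents in Corollary 4.2 of that paper are incompatible.

In the remaining theorems $\varphi\ge0$ is bounded and integrable, $m:=\int\varphi>0$ and $T_\eps:=T(\eps\varphi)$. Put
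$$\eta_s:=\frac{\alpha}{d-\alpha}\quad(\eta_s:=\infty\text{ if }d\le\alpha),\qquad \sigma:=\beta\min\Big\{\frac{d\eta}{\alpha},\,p\Big\}.$$
Thus $\sigma=\beta p$ exactly when $\eta\ge\eta_s$. Also $\sigma<1$ for $\eta<\eta_c$, $\sigma=1$ for $\eta=\eta_c$, and $\sigma>1$ for $\eta>\eta_c$. We have $\eta_s\le\eta_c$ if and only if $\alpha\le(1-\beta)d$, and equality holds in both or in neither. Define
\begin{align*}
\Lambda(t)&:=\frac{t^{1-\sigma}}{1-\sigma},& k(z)&:=\big(1-z^{1/(1-\sigma)}\big)^{-\beta},& b(\tau)&:=1&&\text{if }\eta<\eta_c,\\
\Lambda(t)&:=\log(1+t),& k(z)&:=1,& b(\tau)&:=\tau&&\text{if }\eta=\eta_c .
\end{align*}
For $d>\alpha$, let
$$K(x):=\kappa|x|^{\alpha-d},\qquad \kappa:=\frac{\Gamma((d-\alpha)/2)}{2^\alpha\pi^{d/2}\,\Gamma(\alpha/2)\,\Gamma(1-\beta)} .$$

\begin{theorem}\label{thm-above}
Let $\eta_s<\eta\le\eta_c$. Let $w$ be the minimal solution of
\begin{equation}\label{eq-w}
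w(\tau)=K*\varphi+\int_0^\tau k(\tau'/\tau)\,K*w(\tau')^p\d\tau',
\end{equation}
and let $\tau_\varphi:=\sup\{\tau:\ w(\tau,\cdot)<\infty\text{ a.e.}\}$. Then $0<\tau_\varphi<\infty$ and
$$\lim_{\eps\to0}\eps^\eta\Lambda(T_\eps)=\tau_\varphi .$$
Here the hypothesis $\varphi\in L^1$ may be weakened to $\varphi\in L^{d\eta/(\alpha p)}$.
\end{theorem}

Replacing $\varphi$ by $\lambda^d\varphi(\lambda\,\cdot)$ preserves the mass and multiplies $\tau_\varphi$ by $\lambda^{\alpha-(d-\alpha)\eta}$. So the lifespan remembers the shape of the initial function, however small $\eps$ is. This reflects a known feature of the linear equation in high dimensions: on compact sets its solutions decay only like $t^{-\beta}$, and their profile is a potential of the initial function; see \cite{KSZ} and \cite{CQW}.

When $\eta=\eta_s$, all spatial scales between $1$ and $t^{\beta/\alpha}$ contribute. The variable $\xi$ in the next theorem is a rescaled logarithm of $|x|$.

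\begin{theorem}\label{thm-at}
Let $\eta=\eta_s\le\eta_c$. Let $u$ be the minimal solution of
\begin{equation}\label{eq-u}
u=1+\cJ u,\qquad \cJ u(\tau,\xi):=\int_0^\tau k(\tau'/\tau)\int_0^{\xi\wedge b(\tau')}u(\tau',\zeta)^p\d\zeta\d\tau',\qquad\tau,\xi>0,
\end{equation}
and let $\tau_*:=\sup\{\tau:\ u(\tau,b(\tau))<\infty\}$. Then $0<\tau_*<\infty$ and
$$\lim_{\eps\to0}(\eps m)^\eta\,\Lambda(T_\eps)\log T_\eps=\frac{\alpha\,\tau_*\,b(\tau_*)}{\beta\,\omega\,\kappa^p},$$
where $\omega$ is the area of the unit sphere of $\R^d$.
\end{theorem}

Below $\eta_s$ the picture resembles that of \eqref{heat}.

\begin{theorem}\label{thm-below}
Let $\eta<\eta_s$.
\begin{itemize}
\item[(a)] Suppose that $\eta<\eta_c$. Let $U$ be the minimal solution of \eqref{mild} with the Dirac mass in place of $V_0$, and let $T_U:=\sup\{t:\ U<\infty\text{ a.e. on }(0,t)\times\R^d\}$. Then $0<T_U<\infty$ and
$$\lim_{\eps\to0}(\eps m)^{\eta/(1-\sigma)}\,T_\eps=T_U .$$
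\item[(b)] Suppose that $\eta=\eta_c$. Then
$$\lim_{\eps\to0}(\eps m)^{\eta}\log T_\eps=\Big(\eta\int_{\R^d}G(1,x)^{p}\d x\Big)^{-1}\in(0,\infty).$$
\end{itemize}
\end{theorem}

The rescaling used for (a) is that of \cite{Dick}. For $\beta=1$, the integral in (b) also governs the sharp solvability threshold found by Hisa \cite{Hisa}. The last three theorems cover every $\eta\le\eta_c$. They give the following table, in which each $c$ is a positive constant determined by the corresponding theorem.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
 & $\eta<\eta_c$ & $\eta=\eta_c$\\ \hline
$\eta<\eta_s$ & $T_\eps\sim c\,\eps^{-\alpha\eta/(\alpha-\beta d\eta)}$ & $\log T_\eps\sim c\,\eps^{-\eta}$\\
$\eta=\eta_s$ & $T_\eps\sim c\,(\eps^{\eta}|\log\eps|)^{-1/(1-\beta p)}$ & $\log T_\eps\sim c\,\eps^{-\eta/2}$\\
$\eta>\eta_s$ & $T_\eps\sim c\,\eps^{-\eta/(1-\beta p)}$ & $\log T_\eps\sim c\,\eps^{-\eta}$
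\end{tabular}
\end{center}
We do not study lower order terms, nor completeness of blow-up for large data when $\eta>\eta_c$.

The paper is organised as follows. Section \ref{sec-est} collects bounds on the heat kernel and on the mass produced by the reaction. Theorem \ref{thm-complete} is proved in Section \ref{sec-complete}. It is then used in Sections \ref{sec-above}, \ref{sec-at} and \ref{sec-below}, which contain the proofs of the other three theorems. Constants $c,C$ depend on $\alpha,\beta,d,\eta$ and on their subscripts. In the last three sections they may also depend on $\varphi$ and on the fixed numbers $\tau_0,\tau_1,\delta$, but never on $\eps$ or on the index of a Picard iterate.

\section{Some estimates}\label{sec-est}

Let $P_s(x)=s^{-d/\alpha}P_1(s^{-1/\alpha}x)$ be the density with Fourier transform $e^{-s|\cdot|^\alpha}$. It is bounded, continuous, strictly positive and radially non-increasing. When $d>\alpha$ we have $\int_0^\infty P_s\d s=\Gamma(1-\beta)K$. We use the subordination formula
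\begin{equation}\label{sub}
G(t,x)=t^{-\beta}\int_0^\infty P_s(x)M(st^{-\beta})\d s ,
\end{equation}
where $M$ is the density of the inverse $\beta$-stable subordinator at time one. The function $M$ is continuous and strictly positive on $[0,\infty)$, with $M(0)=1/\Gamma(1-\beta)$ and $M(s)\le Ce^{-s}$. The last two facts follow from the asymptotics of the one-sided stable density recalled in Section 2 of \cite{AFMN}. We write $\Phi:=G(1,\cdot)$.

\begin{lemma}\label{kernel}
\begin{itemize}
\item[(a)] $G(t,x)=t^{-\beta d/\alpha}\Phi(t^{-\beta/\alpha}x)$ is a strictly positive, radially non-increasing probability density in $x$. It is continuous for $x\neq0$, and $G(t,x)\le C|x|^{-d}$. If $a\ge1$ and $1-1/a<\alpha/d$, then $\|G(t)\|_a=\|\Phi\|_a\,t^{-\frac{\beta d}{\alpha}(1-\frac1a)}<\infty$.
\item[(b)] If $|x|\le2r$ and $t\ge\delta r^{\alpha/\beta}$, then $G(t,x)\ge c_\delta\, t^{-\beta}r^{\alpha-d}$.
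\item[(c)] If $|x|<r$, then $\int_{B(0,r)}G(t,x-y)\d y\ge c\min\{1,r^\alpha t^{-\beta}\}$.
\item[(d)] If $d>\alpha$, then $t^\beta G(t,x)=K(x)\,\psi(t^{-\beta/\alpha}|x|)$, where $\psi(0+)=1$ and $\psi(r)\le C\min\{1,r^{-\alpha}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Every radially non-increasing probability density is at most $C|x|^{-d}$. The rest of (a) follows from \eqref{sub} by scaling, dominated convergence and Minkowski's inequality, since $\|P_s\|_a=\|P_1\|_as^{-\frac d\alpha(1-\frac1a)}$. For (b), keep only $s\in(r^\alpha,2r^\alpha)$ in \eqref{sub}. For (c), note that if $s\le r^\alpha$ then $B(0,r)\cap B(x,s^{1/\alpha})$ has measure at least $cs^{d/\alpha}$, so that $\int_{B(0,r)}P_s(x-y)\d y\ge c$. Now keep only $s\le\min\{r^\alpha,t^\beta\}$. The identity in (d) holds with $\psi(r)=\kappa^{-1}\int_0^\infty P_s(\vartheta)M(sr^\alpha)\d s$, where $|\vartheta|=1$. This function is bounded and tends to $1$ as $r\to0$. Its decay follows from $\Phi(x)\le C|x|^{-d}$.
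\end{proof}

Define the time of complete blow-up by
$$T^c:=\sup\{t\ge0:\ V<\infty\text{ a.e. on }(0,t)\times\R^d\}.$$
Clearly $T(V_0)\le T^c$. Since $G>0$, \eqref{mild} shows that $V(t,\cdot)\equiv\infty$ for $t>T^c$. Given $t_0\ge0$ and $x_0\in\R^d$, put
\begin{gather*}
\mu(h,r):=\mathbf 1_{\{t_0=0\}}\int_{B(x_0,r)}V_0\d x+\int_{t_0}^{t_0+h}\!\!\int_{B(x_0,r)}V^p\d x\d t,\\
\Theta(h,r):=r^{\alpha p-d\eta}\,h^{1-\beta p}\,\mu(h,r)^\eta .
\end{gather*}
We call $(h,r)$ \emph{admissible} if $r^\alpha\le h^\beta$. By Lemma \ref{kernel}(b), the part of the right side of \eqref{mild} which comes from the mass counted in $\mu(h,r)$ already gives
\begin{equation}\label{low}
V(t_0+t,x)\ge c_\delta\,t^{-\beta}r^{\alpha-d}\mu(h,r)\qquad\text{if }|x-x_0|\le r\text{ and }t-h\ge\delta r^{\alpha/\beta}.
\end{equation}
The constants in the next three results do not depend on $V_0$, $t_0$ or $x_0$.

\begin{lemma}\label{mass}
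Let $(h,r)$ be admissible, $\delta\in(0,1]$ and $t_0+(1+\delta)h<T^c$. Then $\Theta(h,r)\le C_\delta$. The same holds when $V_0$ is the Dirac mass.
\end{lemma}

\begin{proof}
Let $t_1:=t_0+(1+\delta/2)h$ and $Q:=(t_1,t_1+\delta h/2)\times B(x_0,r)$. By \eqref{low}, the sources up to time $t_0+h$ contribute at least $y_0:=c_\delta h^{-\beta}r^{\alpha-d}\mu(h,r)$ to $V$ on $Q$. If $V(t,x)\ge y(t)\ge0$ on $Q$, then Lemma \ref{kernel}(c) gives
$$V(t,x)\ge y_0+c\,r^\alpha h^{-\beta}\int_{t_1}^ty(t')^p\d t'\qquad\text{on }Q.$$
By iteration, $V$ dominates on $Q$ the minimal solution of $y'=cr^\alpha h^{-\beta}y^p$ with $y(t_1)=y_0$. That solution is infinite after time $t_1+(c\eta r^\alpha h^{-\beta}y_0^\eta)^{-1}$. As $V$ is finite a.e.\ on $Q$, we obtain $y_0^\eta r^\alpha h^{1-\beta}\le C_\delta$, which is the claim.
\end{proof}

In the Fujita range this bound improves when more time is available.

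\begin{lemma}\label{gain}
Let $\eta\le\eta_c$, let $(h,r)$ be admissible, and let $n\ge1$ be an integer with $t_0+2\cdot3^nh<T^c$. Then $\Theta(h,r)\le C/n$.
\end{lemma}

\begin{proof}
Let $\lambda:=1$ if $\beta p\le1$. Otherwise $\eta\le\alpha/(\beta d)$, and we let $\lambda:=3^{\beta/\alpha}$. The map $(h,r)\mapsto(3h,\lambda r)$ preserves admissibility. It multiplies $r^{\alpha p-d\eta}h^{1-\beta p}$ by $3^{1-\beta p}$ in the first case and by $3^{1-\beta d\eta/\alpha}$ in the second, hence by at least $1$. Integrating the $p$-th power of \eqref{low} over $2h<t<3h$ and $x\in B(x_0,r)$ gives
$$\mu(3h,\lambda r)\ge\mu(h,r)\big(1+c\,\Theta(h,r)\big).$$
So the numbers $\Theta_j:=\Theta(3^jh,\lambda^jr)$ satisfy $\Theta_{j+1}\ge\Theta_j(1+c\Theta_j)^\eta$. By Lemma \ref{mass}, $\Theta_j\le C$ for $j\le n$. If $\Theta_0>0$, it follows that $1/\Theta_j-1/\Theta_{j+1}\ge c'$ for $j<n$. Summing gives $1/\Theta_0\ge c'n$.
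\end{proof}

\begin{proposition}\label{apriori}
Let $\eta\le\eta_c$, $t_0=0$ and $\delta\in(0,1)$. Suppose that $(1+\delta)\Lambda(h)<\Lambda(T^c)$ and that $h$ exceeds a suitable constant depending on $\delta$. Then
\begin{itemize}
\item[(a)] if $\eta\ge\eta_s$ and $(h,r)$ is admissible, $\ \Lambda(h)\,\mu(h,r)^\eta\le C_\delta\,r^{d\eta-\alpha p}$;
\item[(b)] if $\eta<\eta_s$, $\ \Lambda(h)\,\mu(h,h^{\beta/\alpha})^\eta\le C_\delta$;
\item[(c)] if $\eta=\eta_s$, $\ \Lambda(h)\,(\log h)\,\mu(h,h^{(1-\delta)\beta/\alpha})^\eta\le C_\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\sigma<1$, then $T^c>(1+\delta)h$, and (a) and (b) restate Lemma \ref{mass}. If $\sigma=1$, then $T^c>h^{1+\delta}$, and they follow from Lemma \ref{gain} with $n\ge c\delta\log h$.

In case (c) we have $d\eta=\alpha p$ and $(d-\alpha)p=d$. For $z\in[0,1]$ define $h_z$, $r_z$ and $y(z)$ by
$$\Lambda(h_z)=\Big(1+\frac{\delta z}2\Big)\Lambda(h),\qquad r_z=h^{(1-\delta+\delta z/2)\beta/\alpha},\qquad y(z)=\big(\Lambda(h)\log h\big)^{1/\eta}\mu(h_z,r_z).$$
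We have to bound $y(0)$. Part (a), with $\delta/3$ in place of $\delta$, gives $y(1)^\eta\le C_\delta\log h$.

Let $z'-z\ge1/\log h$ and $z'':=(z+z')/2$. Since $\Lambda$ is concave and $\Lambda(0)=0$, we have $\Lambda'\le\Lambda(h)/h$ on $[h,\infty)$. Hence, for large $h$,
$$h_{z''}-h_z\ge\frac{\delta h}{4\log h}\ge h^{1-\delta/2}=r_1^{\alpha/\beta}.$$
We apply \eqref{low} with radius $|x-x_0|$ and obtain
$$V(t,x)\ge c\,t^{-\beta}|x-x_0|^{\alpha-d}\mu(h_z,r_z)\qquad\text{for }h_{z''}<t<h_{z'},\quad r_z<|x-x_0|<r_{z'}.$$
Integrating the $p$-th power and using $t^{-\beta p}\ge\Lambda'(t)$, we find
$$y(z')\ge c_\delta\,(z'-z)^2\,y(z)^p .$$
Suppose that $y(0)\ge1$ is so large that the numbers $a_j:=(2/c_\delta)^{1/2}(2^jy(0))^{-\eta/2}$, $j\ge0$, have sum at most $1/2$. Let $z_0:=0$ and $z_{j+1}:=z_j+a_j+1/\log h$. For $j\le\frac12\log h$ we have $z_j\le1$ and, by induction, $y(z_j)\ge2^jy(0)$. For large $h$ this contradicts the bound on $y(1)$.
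\end{proof}

We next introduce a slow time. Suppose that $\eta_s\le\eta\le\eta_c$ or that $\eta=\eta_c$, and let $V_0=\eps\varphi$. Put $\gamma:=\sigma/p<1$, so that $\gamma=\beta$ when $\eta\ge\eta_s$, and $K_t:=t^\gamma G(t)$. Let $\ell(t):=t$ if $\sigma<1$ and $\ell(t):=1+t$ if $\sigma=1$, so that $\Lambda'=\ell^{-\sigma}$. Given $\nu=\nu(\eps)\to0$, we always link $t,t'$ to $\tau,\tau'$ by
$$\tau=\nu\Lambda(t),\qquad\tau'=\nu\Lambda(t'),$$
and we set $W(\tau,x):=\eps^{-1}\ell(t)^\gamma V(t,x)$. Then
\begin{equation}\label{measure}
V(t',x)^p\d t'=\frac{\eps^p}{\nu}\,W(\tau',x)^p\d\tau',
\end{equation}
and \eqref{mild} becomes
\begin{equation}\label{eq-W}
W(\tau)=\ell(t)^\gamma G(t)*\varphi+\frac{\eps^\eta}{\nu}\int_0^\tau k_\eps\,K_{t-t'}*W(\tau')^p\d\tau',\qquad k_\eps=k_\eps(\tau,\tau'):=\Big(\frac{\ell(t)}{t-t'}\Big)^\gamma.
\end{equation}
The rescaled Picard iterates are denoted by $W_n$, and $k$ stands for $k(\tau'/\tau)$. If $\sigma<1$, then $k_\eps=k$. If $\sigma=1$, then $k_\eps=(1-e^{-(\tau-\tau')/\nu})^{-\gamma}$. In both cases $k_\eps\ge k\ge1$ and $k_\eps\to k$ pointwise. Moreover, for a fixed $a\in(1,1/\gamma)$ and all $\tau\le\tau_0$ and $\nu\le1$,
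\begin{equation}\label{k}
\int_0^\tau(k_\eps-k)\d\tau'\le C\nu,\qquad\int_0^\tau k_\eps^{\,a}\d\tau'\le C_{\tau_0}.
\end{equation}
For fixed $0<\tau'<\tau$ and $\eps\to0$ we have $t'\to\infty$. The ratio $t'/t$ is a constant less than $1$ if $\sigma<1$, and tends to $0$ if $\sigma=1$.

\begin{lemma}\label{stable}
Let $\tau_0,C_0>0$, and let $0\le e_\eps\le C_0$ be measurable functions which tend to $0$ pointwise on $(0,\tau_0)$. If $\eps$ is small enough, then any non-negative measurable functions $y_n$ on $(0,\tau_0)$ with $y_0=0$ and
$$y_{n+1}(\tau)\le e_\eps(\tau)+C_0\int_0^\tau k_\eps\,\big(1+y_n(\tau')\big)^\eta\,y_n(\tau')\d\tau'$$
satisfy $y_n\le C_0+1$ for all $n$.
\end{lemma}

\begin{proof}
Let $C':=C_0(2+C_0)^\eta$. By \eqref{k} and H\"older's inequality there is $\lambda>0$, independent of $\eps$, such that $C'\int_0^\tau k_\eps e^{\lambda(\tau'-\tau)}\d\tau'\le\frac12$ for all $\tau<\tau_0$. By H\"older's inequality and dominated convergence, $C'\int_0^\tau k_\eps e_\eps(\tau')\d\tau'\le\frac12e^{-\lambda\tau_0}$ for all $\tau<\tau_0$ once $\eps$ is small. Induction now gives $y_n(\tau)\le e_\eps(\tau)+e^{\lambda(\tau-\tau_0)}$.
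\end{proof}

\section{Proof of Theorem \ref{thm-complete}}\label{sec-complete}

The main step is to show that smallness of $\Theta$ on all short admissible cylinders forces boundedness. That smallness of a scale invariant Morrey norm implies regularity is a familiar principle; see for instance \cite{Pacard}. Here the singularity of $G$ at $x=0$ leads us to let the height and the radius of the cylinder vary independently.

\begin{proposition}\label{reg}
There is $\theta_0>0$, depending only on $\alpha,\beta,d,\eta$, with the following property. Let $S,h_0>0$. Let $f\ge0$ be a bounded measurable function on $\R\times\R^d$ which vanishes for $t$ outside an interval of length $h_0/2$. Suppose that
$$f(t)^{1/p}\le S+\int_{-\infty}^tG(t-t')*f(t')\d t'$$
and that
$$r^{\alpha p-d\eta}h^{1-\beta p}\Big(\int_{t_0}^{t_0+h}\!\!\int_{B(x_0,r)}f\d x\d t\Big)^\eta\le\theta_0$$
for all $t_0,x_0$ and all admissible $(h,r)$ with $h\le h_0$. Then $f^{1/p}\le S+Ch_0S^p$.
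\end{proposition}

\begin{proof}
For $h,s>0$ put
$$\Pi_{h,s}f(t):=\frac1h\int_{t-h}^tP_s*f(t')\d t',\qquad N(h,s):=\big(\sup_{t,x}\Pi_{h,s}f\big)^{1/p},$$
and write $\rho:=h^{1-\beta}s$ and $z:=s/h^{\beta}$. The letters $\rho',z'$ denote the same functions of $(h',s')$. The semigroup property of $P_s$ shows that $N$ is non-increasing in $s$, and that $\Pi_{h,s}\Pi_{h',s'}f\le2\,\Pi_{h+h',s+s'}f$. The condition on the support of $f$ gives $N(h,s)\le N(h_0,s)$ for $h\ge h_0$.

We first derive a closed inequality for $N$. We have $t^{-\beta}M(st^{-\beta})\le C\int_t^{2t}h^{-1-\beta}e^{-s/h^\beta}\d h$, and only time lags up to $h_0/2$ matter at points where $f\neq0$. So \eqref{sub} gives, on all of $\R\times\R^d$,
\begin{equation}\label{pointwise}
f^{1/p}\le S+C\int_0^{h_0}\!\!\int_0^\infty\rho'e^{-z'}\,\Pi_{h',s'}f\ \frac{{\rm d}s'\d h'}{s'h'} .
\end{equation}
At each point, $\Pi_{h,s}$ is integration against a probability measure. We take the $L^p$ norm of \eqref{pointwise} with respect to this measure. By Minkowski's inequality and the bound $(\Pi_{h',s'}f)^p\le N(h',s')^{p\eta}\,\Pi_{h',s'}f$,
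\begin{equation}\label{closed}
N(h,s)\le S+C\int_0^{h_0}\!\!\int_0^\infty e^{-z'}\rho'N(h',s')^\eta\,N(h+h',s+s')\ \frac{{\rm d}s'\d h'}{s'h'} .
\end{equation}

Next we record two bounds on $N$. Let $\mathcal D:=\{(h,s):h\le h_0,\ z\le1\}$. For $(h,s)\in\mathcal D$, tile $\R^d$ by cubes $Q$ of diameter $r=s^{1/\alpha}$. Since $P_1$ is bounded, integrable and radially non-increasing, $\sum_Q\sup_QP_s\le Cr^{-d}$. The smallness hypothesis therefore gives $N(h,s)^\eta\le\theta/\rho$, where $\theta:=C\theta_0^{1/p}$. Put
$$\gamma_0:=\frac1{2p},\qquad\cN:=\sup_{\mathcal D}\rho^{\gamma_0}N(h,s).$$
This is finite because $f$ is bounded and $\rho\le h_0$ on $\mathcal D$. The monotonicity properties of $N$ extend these bounds to all $s>0$ in the form
\begin{equation}\label{twobounds}
N(h,s)^\eta\le\theta\,\frac{1+z}{\rho}\quad(h\le h_0),\qquad N(h,s)\le2\,\cN\Big(\frac{1+z}{\rho}\Big)^{\gamma_0}\quad(h\le2h_0).
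\end{equation}

Now fix $(h,s)\in\mathcal D$ with $\rho^{\gamma_0}N(h,s)\ge\cN/2$. Then $\cN^\eta\le2^\eta\theta\rho^{\gamma_0\eta-1}$. Write $h'=a_1h$ and $s'=a_2s$. Since $1-\gamma_0\eta\ge1/2$, \eqref{twobounds} gives
$$\rho'N(h',s')^\eta\le C\theta(1+z')\min\big\{1,(\rho'/\rho)^{1-\gamma_0\eta}\big\}\le C\theta(1+z')\,\big(a_1^{1-\beta}a_2\big)^{\gamma_0/2}.$$
Since $(s+s')/(h+h')^\beta\le1+z'$, it also gives
$$\rho^{\gamma_0}N(h+h',s+s')\le C\cN(1+z')\,\big((1+a_1)^{1-\beta}(1+a_2)\big)^{-\gamma_0}.$$
We insert these in \eqref{closed}, where $e^{-z'}$ absorbs the powers of $1+z'$, and obtain
$$\frac{\cN}2\le Sh_0^{\gamma_0}+C\theta\cN\int_0^\infty\!\!\int_0^\infty\Big(\frac{\sqrt{a_1}}{1+a_1}\Big)^{\gamma_0(1-\beta)}\Big(\frac{\sqrt{a_2}}{1+a_2}\Big)^{\gamma_0}\frac{{\rm d}a_1\d a_2}{a_1a_2}.$$
The integral converges. So $\cN\le4Sh_0^{\gamma_0}$ if $\theta_0$ is small enough. Finally, by \eqref{pointwise} and \eqref{twobounds},
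\[
f^{1/p}\le S+C\cN^p\int_0^{h_0}\!\!\int_0^\infty e^{-z'}\Big(\frac{1+z'}{h'z'}\Big)^{1/2}\d z'\d h'\le S+Ch_0S^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complete}]
Write $T=T(V_0)$. Suppose that $V$ is bounded on $(0,t_0)\times\R^d$, where $t_0\ge0$, and let $S:=\|V_0\|_\infty+\int_0^{t_0}\|V(t)\|_\infty^p\d t$. For $t\ge t_0$ we have $V^{(n+1)}(t)\le S+\int_{t_0}^t\|V^{(n)}(t')\|_\infty^p\d t'$. Hence $V\le2S$ up to time $t_0+2^{-p}S^{-\eta}$. This shows that $T>0$, and that $V$ is unbounded on $(0,T)\times\R^d$ if $T<\infty$.

Let $\eta\le\eta_c$. Take $t_0=0$, $h=r=1$ and $x_0$ such that $\int_{B(x_0,1)}V_0>0$. Then $\Theta(1,1)>0$, so Lemma \ref{gain} shows that $T^c<\infty$.

Suppose that $T<T^c$. Choose $n$ so that the bound $C/n$ of Lemma \ref{gain} is at most $\theta_0$, and then $h_0<T/2$ so that $T+2\cdot3^nh_0<T^c$. For $T'\in(T-h_0/2,T)$, let $f:=V^p$ when $T-h_0/2<t<T'$ and $f:=0$ otherwise. This function is bounded. A cylinder of height at most $h_0$ which meets its support starts at a time in $(0,T)$, so Lemma \ref{gain} applies to it. Hence Proposition \ref{reg} applies, with
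$$S=\|V_0\|_\infty+\int_0^{T-h_0/2}\|V(t)\|_\infty^p\d t.$$
The resulting bound does not depend on $T'$. So $V$ is bounded on $(0,T)\times\R^d$, which is a contradiction. Thus $T=T^c$.

Now let $\eta>\eta_c$, so that $\sigma>1$. For $r>\max\{p,d\eta/\alpha\}$ put $\gamma_1:=\beta d\eta/(\alpha r)<1$. As $r$ decreases to this maximum, $\gamma_1p$ increases to $\sigma$, so we may fix $r$ with $\gamma_1p>1$. Let $\|f\|:=\|f\|_r+\|f\|_\infty$ and $\delta:=\|V_0\|_1+\|V_0\|_\infty$. Young's inequality and Lemma \ref{kernel}(a), with $1-1/a=\eta/r$, give
$$\|G(t)*f^p\|\le Ct^{-\gamma_1}\|f\|^p,\qquad\|G(t)*V_0\|\le C_0\delta(1+t)^{-\gamma_1}.$$
Moreover $\int_0^t(t-t')^{-\gamma_1}(1+t')^{-\gamma_1p}\d t'\le C(1+t)^{-\gamma_1}$. For small $\delta$, induction gives $\|V^{(n)}(t)\|\le2C_0\delta(1+t)^{-\gamma_1}$ for all $n$ and $t$. So $T=\infty$.
\end{proof}

From now on $T_\eps=T^c$. To bound $T_\eps$ from below it is therefore enough to show that $V$ is finite almost everywhere.

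\section{Proof of Theorem \ref{thm-above}}\label{sec-above}

In this section $\eta_s<\eta\le\eta_c$, so that $q:=d\eta/\alpha>p$. We assume only that $\varphi\in L^{q/p}\cap L^\infty$ is non-negative and non-trivial. The Hardy--Littlewood--Sobolev inequality reads
\begin{equation}\label{HLS}
\|K*f\|_q\le C\|f\|_{q/p}.
\end{equation}
We also use the following form of the Fefferman--Phong inequality, which is a special case of Theorem 1 of Sawyer and Wheeden \cite{SW}. If $1<a_1<a_2<d/\alpha$, $g\ge0$ and
$$\sup_{x\in\R^d,\,r>0}r^{\alpha a_2-d}\int_{B(x,r)}g^{a_2}\d y<\infty,$$
then $f\mapsto g\,(K*f)$ is bounded on $L^{a_1}(\R^d)$.

We first show that the limit equation also blows up completely.

\begin{proposition}\label{limit}
We have $0<\tau_\varphi<\infty$. The function $w$ is non-decreasing in $\tau$, $w(\tau)\in L^q$ for $\tau<\tau_\varphi$, and $w(\tau)\equiv\infty$ for $\tau>\tau_\varphi$.
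\end{proposition}

\begin{proof}
The integral in \eqref{eq-w} equals $\tau\int_0^1k(z)K*w(z\tau)^p\d z$, so the Picard iterates $w_n$ are non-decreasing in $\tau$. By \eqref{HLS} and induction, $\|w_n(\tau)\|_q\le2\|K*\varphi\|_q$ for small $\tau$. Hence $\tau_\varphi>0$. The last assertion holds because $K>0$.

Let $\tau_0+2\delta<\tau_\varphi$, and let $B$ be a ball of radius $r$. For $x\in B$ and $\tau>\tau_0+\delta$, monotonicity and $k\ge1$ give
$$w(\tau,x)\ge c\,r^{\alpha-d}\Big(\delta\int_Bw(\tau_0)^p\d y+\int_{\tau_0+\delta}^\tau\int_Bw(\tau')^p\d y\d\tau'\Big).$$
We compare with the equation $y'=cr^\alpha y^p$ on $(\tau_0+\delta,\tau_0+2\delta)$, as in Lemma \ref{mass}. This yields
$$r^{-d}\int_Bw(\tau_0)^p\d y\le C(\delta r^\alpha)^{-p/\eta},$$
with $C$ independent of $\delta$ and $B$. Since $w(\tau_0)>0$, the number $\delta$ cannot be arbitrarily large. Thus $\tau_\varphi<\infty$.

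The same bound allows us to use the Fefferman--Phong inequality with $g=w(\tau_0)^\eta$, $a_1=q/(q-1)$ and $a_2=p/\eta$. Both $a_1<a_2$ and $a_2<d/\alpha$ are equivalent to $q>p$. By duality, $\|K*(gf)\|_q\le C\|f\|_q$. For $\tau\le\tau_0$ we have $w_n(\tau)^p\le g\,w_n(\tau)$, and so
$$\|w_{n+1}(\tau)\|_q\le\|K*\varphi\|_q+C\int_0^\tau k\,\|w_n(\tau')\|_q\d\tau' .$$
By \eqref{k} we can choose $\lambda$ with $C\int_0^\tau ke^{\lambda(\tau'-\tau)}\d\tau'\le\frac12$ for all $\tau\le\tau_0$. Then $\|w_n(\tau)\|_q\le2\|K*\varphi\|_qe^{\lambda\tau}$ for all $n$, and $w(\tau_0)\in L^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-above}]
Take $\nu=\eps^\eta$ in \eqref{eq-W}, and recall that $\gamma=\beta$.

\emph{Lower bound.} Fix $\tau_0<\tau_\varphi$. For $\tau<\tau_0$,
$$W_{n+1}(\tau)-w(\tau)=E_\eps(\tau)+\int_0^\tau k_\eps\,K_{t-t'}*\big(W_n(\tau')^p-w(\tau')^p\big)\d\tau',$$
where
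$$E_\eps(\tau):=\big(\ell(t)^\beta G(t)-K\big)*\varphi+\int_0^\tau\big(k_\eps K_{t-t'}-kK\big)*w(\tau')^p\d\tau' .$$
By Lemma \ref{kernel}(d), $K_t\le CK$, and $K_t\to K$ off the origin as $t\to\infty$. By \eqref{HLS} and dominated convergence, $\|(K_t-K)*f\|_q\to0$ for every $f\in L^{q/p}$. Together with \eqref{k} and Proposition \ref{limit}, this shows that $e_\eps(\tau):=\|E_\eps(\tau)\|_q\to0$ for each $\tau\in(0,\tau_0)$. The same facts show that $e_\eps$ is bounded uniformly, if for $t\le1$ we use $\|G(t)*\varphi\|_q\le\|\varphi\|_q$.

Let $D_n:=(W_n-w)_+$, so that $W_n^p-w^p\le p\,(w+D_n)^\eta D_n$. By \eqref{HLS} and H\"older's inequality, $y_n(\tau):=\|D_n(\tau)\|_q$ satisfies the hypothesis of Lemma \ref{stable}. So for small $\eps$ we have $W(\tau)\in L^q$ for all $\tau<\tau_0$. By Theorem \ref{thm-complete}, $\eps^\eta\Lambda(T_\eps)\ge\tau_0$.

\emph{Upper bound.} Suppose that $\eps^\eta\Lambda(T_\eps)>(1+\delta)\tau_1$ along a sequence $\eps\to0$, where $\tau_1>\tau_\varphi$ and $\delta\in(0,1)$. By Fatou's lemma in \eqref{eq-W}, $\liminf W$ is a supersolution of \eqref{eq-w}. It therefore dominates $w$, and is infinite for $\tau>\tau_\varphi$. Define $h$ by $\eps^\eta\Lambda(h)=\tau_1$, and take $t_0=0$ and $x_0=0$. By \eqref{measure} and Fatou's lemma,
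$$\eps^{-1}\mu(h,1)\ge\int_0^{\tau_1}\!\!\int_{B(0,1)}W^p\d x\d\tau\longrightarrow\infty .$$
But Proposition \ref{apriori}(a) says that $\tau_1(\eps^{-1}\mu(h,1))^\eta\le C_\delta$. This contradiction finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-at}}\label{sec-at}

In this section $\eta=\eta_s\le\eta_c$, so that $K(x)^p=\kappa^p|x|^{-d}$. Replacing $\varphi$ by $\varphi/m$ and $\eps$ by $\eps m$, we may assume that $m=1$. Define $L=L(\eps)\to\infty$, $\cL$ and $\nu$ by
$$\cL=\frac\beta\alpha\log(1+L),\qquad\nu=\frac1{\Lambda(L)},\qquad\frac{\eps^\eta}{\nu}=\frac1{\omega\kappa^p\cL}.$$
Put $R(\tau):=(1+t)^{\beta/\alpha}$. If $\sigma=1$, then $\log R(\tau)=\cL\tau$. If $\sigma<1$, then $t=L\tau^{1/(1-\sigma)}$. In both cases
\begin{equation}\label{R}
\log R(\tau)\le\cL\,b(\tau)+C_{\tau_0}\ \text{ for }\tau\le\tau_0,\qquad\frac{\log R(\tau)}{\cL}\to b(\tau),\qquad\eps^\eta\Lambda(t)\log t\to\frac{\alpha\,\tau\,b(\tau)}{\beta\omega\kappa^p},
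\end{equation}
where the limits are locally uniform in $\tau>0$. So we have to prove that $\nu\Lambda(T_\eps)\to\tau_*\in(0,\infty)$.

The inequality \eqref{HLS} fails at this exponent, and we use pointwise bounds instead. A standard rearrangement argument reduces the lower bound to compactly supported data.

\begin{lemma}\label{rearr}
Let $\varphi^\sharp:=\|\varphi\|_\infty\mathbf 1_B$, where $B$ is the centred ball for which $\int\varphi^\sharp=\int\varphi$. Then $T(\eps\varphi)\ge T(\eps\varphi^\sharp)$.
\end{lemma}

\begin{proof}
A star denotes symmetric decreasing rearrangement. For non-negative $f,g\in L^1\cap L^\infty$ with $g$ radially non-increasing, write $f\prec g$ if $\int_Ef\le\int_{E^*}g$ for all sets $E$ of finite measure. In that case $\int f^*\chi\le\int g\chi$ for every radially non-increasing $\chi\ge0$. Taking $\chi=(f^*)^{\eta}\mathbf 1_{E^*}$ and using H\"older's inequality gives $f^p\prec g^p$. Taking $\chi=G(t)*\mathbf 1_{E^*}$ and using the Riesz rearrangement inequality $\int_EG(t)*f\le\int_{E^*}G(t)*f^*$ (Theorem 3.7 of \cite{LL}) gives $G(t)*f\prec G(t)*g$. The relation is also preserved by sums and integrals.

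Since $\varphi\prec\varphi^\sharp$, the Picard iterates of the two problems are related by $\prec$ at every time. Their $L^\infty$ norms are therefore ordered, and the claim follows.
\end{proof}

Let $\langle x\rangle:=\max\{1,|x|\}$ and, for $R\ge1$,
$$H_R(x):=\langle x\rangle^{\alpha-d}\min\{1,(R/|x|)^{\alpha}\}.$$

\begin{lemma}\label{conv}
Let $0<t\le R^{\alpha/\beta}$, $0<\theta\le1/2$ and $0\le f\le F\langle\cdot\rangle^{-d}$, where $F$ is a constant. Then
\begin{align}
K_t*f(x)&\le K_t\big((1-\theta)x\big)\int_{|y|<|x|}f\d y+C_\theta F\,H_R(x)\qquad\text{for }|x|\ge1,\label{fine}\\
K_t*f(x)&\le C\big(\|f\|_1+F\big)H_R(x)\qquad\text{for all }x.\label{crude}
\end{align}
\end{lemma}

\begin{proof}
Let $|x|\ge1$. By radial monotonicity, the region $|y|\le\theta|x|$ contributes at most the first term of \eqref{fine}. If $|x|\le R$, the rest is at most
$$CF\int_{|y|>\theta|x|}|x-y|^{\alpha-d}|y|^{-d}\d y=C_\theta F|x|^{\alpha-d}.$$
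If $|x|>R$, the rest is at most $F(\theta|x|)^{-d}\|K_t\|_1\le C_\theta FR^\alpha|x|^{-d}$. This proves \eqref{fine}. By Lemma \ref{kernel}(d), $K_t(x/2)\le CH_R(x)$ for $|x|\ge1$, which gives \eqref{crude} there. For $|x|<1$ we have $K_t*f\le CF\,K*\langle\cdot\rangle^{-d}\le CF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-at}]
The substitution $\tau'=z\tau$ shows that the Picard iterates of \eqref{eq-u}, and hence $u$, are non-decreasing in both variables. Also $u(\tau,\xi)=u(\tau,b(\tau))$ for $\xi\ge b(\tau)$. The iterates are at most $2$ for small $\tau$, so $\tau_*>0$.

\emph{Lower bound.} By Lemma \ref{rearr} we may assume in this part that $\varphi$ has compact support. Fix $\tau_0<\tau_*$, and then $\delta>0$ with $(1+2\delta)^p\tau_0<\tau_*$. The function
$$\bar u(\tau,\xi):=(1+2\delta)\,u\big((1+2\delta)^p\tau,\xi\big)$$
is bounded for $\tau\le\tau_0$. Since $b$ is non-decreasing, it satisfies
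\begin{equation}\label{super}
\bar u\ge(1+2\delta)(1+\cJ\bar u).
\end{equation}
For $A>1$ let $\Omega(\tau):=\{x:\ A\le|x|\le t^{\beta/\alpha}/A\}$. We claim that $D$ and $A$ can be chosen so that, for small $\eps$, all $n$ and all $\tau\le\tau_0$,
\begin{equation}\label{claim}
W_n(\tau)\le D\,H_{R(\tau)}\ \text{ on }\R^d,\qquad W_n(\tau,x)\le K(x)\,\bar u\Big(\tau,\frac{\log|x|}{\cL}\Big)\ \text{ for }x\in\Omega(\tau).
\end{equation}
This is trivial for $n=0$. Assume it for $n$, and put $f_{\tau'}:=W_n(\tau')^p/(\omega\kappa^p\cL)$. Then
$$W_{n+1}(\tau)=\ell(t)^\beta G(t)*\varphi+\int_0^\tau k_\eps\,K_{t-t'}*f_{\tau'}\d\tau',\qquad f_{\tau'}\le\frac{CD^p}{\cL}\langle\cdot\rangle^{-d}.$$
The integral of $H_{R(\tau')}^p$ over the complement of $\Omega(\tau')$ is at most $C_A$. On $\Omega(\tau')$ we use polar coordinates with $|y|=e^{\cL\zeta}$, and the first part of \eqref{R}. This gives, for $0<\xi\le\infty$,
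\begin{equation}\label{fmass}
\int_{|y|<e^{\cL\xi}}f_{\tau'}\d y\le\int_0^{\xi\wedge b(\tau')}\bar u(\tau',\zeta)^p\d\zeta+\frac{C_{A,D}}{\cL}.
\end{equation}

We have $\ell(t)^\beta G(t)*\varphi\le CH_{R(\tau)}$. For $t\ge1$ this follows from \eqref{crude}. For $t<1$ it follows from $G(t)*\varphi\le\|\varphi\|_\infty$ and $G(t,x)\le C|x|^{-d}$. Hence \eqref{crude}, \eqref{fmass} and \eqref{k} give
$$W_{n+1}(\tau)\le\big(C_1+C_{A,D}/\cL\big)H_{R(\tau)},$$
where $C_1$ does not depend on $A$ or $D$. We fix $D:=2C_1$. The first part of \eqref{claim} then holds for $n+1$ when $\eps$ is small.

Now let $x\in\Omega(\tau)$ and $\xi:=\log|x|/\cL$. Then $H_{R(\tau)}(x)=K(x)/\kappa$ and $t\ge A^{2\alpha/\beta}$. By Lemma \ref{kernel}(d) and the compact support of $\varphi$,
$$\ell(t)^\beta G(t)*\varphi(x)\le(1+\delta)K(x)$$
if $A$ is large. Let $I$ be the set of $\tau'<\tau$ with $t-t'<tA^{-\alpha/(2\beta)}$. For $\tau'\notin I$ we have $|x|(t-t')^{-\beta/\alpha}\le A^{-1/2}$. So if $\theta$ is small in terms of $\delta$ and $A$ is large, then $K_{t-t'}((1-\theta)x)\le(1+\delta)K(x)$. We use \eqref{fine} for $\tau'\notin I$ and \eqref{crude} for $\tau'\in I$. With \eqref{fmass} and \eqref{k} we obtain
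$$\frac{W_{n+1}(\tau,x)}{K(x)}\le(1+\delta)\big(1+\cJ\bar u(\tau,\xi)\big)+C_2\int_Ik_\eps\d\tau'+C_{A,D}\Big(\nu+\frac1\cL\Big),$$
where $C_2$ does not depend on $A$. By concavity of $\Lambda$, the measure of $I$ is at most $\tau_0A^{-\alpha/(2\beta)}$. By \eqref{k} and H\"older's inequality, we can fix $A$ so large that the second term is at most $\delta/2$. The third is at most $\delta/2$ for small $\eps$. By \eqref{super}, the right side is then at most $\bar u(\tau,\xi)$. None of these choices depends on $n$, so \eqref{claim} is proved.

It follows that $\liminf\nu\Lambda(T_\eps)\ge\tau_*$. This also shows that $\tau_*<\infty$. Indeed, suppose that $2\tau<\tau_*$, define $h$ by $\nu\Lambda(h)=\tau$, and take $t_0=0$ and $x_0=0$. For small $\eps$, Proposition \ref{apriori}(c) applies with $\delta=1/2$, and the mass appearing there is at least $\eps/2$. By \eqref{R}, $\tau b(\tau)$ is bounded by a constant depending only on $\alpha,\beta,d$.

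\emph{Upper bound.} Let $\tau_1>\tau_*$. There is $\xi_1<b(\tau_1)$ such that
\begin{equation}\label{infinite}
\int_0^{\tau_1}\!\!\int_0^{\xi_1\wedge b(\tau)}u(\tau,\xi)^p\d\xi\d\tau=\infty .
\end{equation}
If $\sigma=1$, then $u(\tau,\xi)=\infty$ whenever $\tau,\xi>\tau_*$, and any $\xi_1\in(\tau_*,\tau_1)$ will do. If $\sigma<1$, induction on the Picard iterates shows that $u(\tau,\xi)=u(\tau\xi,1)$ for $\xi\le1$, and any $\xi_1\in(\tau_*/\tau_1,1)$ will do.

Suppose that $\nu\Lambda(T_\eps)>(1+\delta)\tau_1$ along a sequence $\eps\to0$. Decreasing $\delta>0$, we may assume that $\xi_1<(1-\delta)b(\tau_1)$. For a unit vector $\vartheta$ put
$$Z(\tau,\xi,\vartheta):=\frac{W(\tau,x)}{K(x)},\qquad x=e^{\cL\xi}\vartheta .$$
Fix $0<\xi<b(\tau)$. Then $|x|\to\infty$ and, by \eqref{R}, $|x|t^{-\beta/\alpha}\to0$. Lemma \ref{kernel}(d) gives $\ell(t)^\beta G(t,x-y)/K(x)\to1$ for fixed $y$. It also gives $K_{t-t'}(x-e^{\cL\zeta}\vartheta')/K(x)\to1$ for fixed $\tau'<\tau$, $\zeta<\xi$ and $|\vartheta'|=1$. By Fatou's lemma in \eqref{eq-W}, the function $\underline Z:=\liminf Z$ satisfies
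$$\underline Z(\tau,\xi,\vartheta)\ge1+\frac1\omega\int_0^\tau k\int_0^{\xi}\!\int_{|\vartheta'|=1}\underline Z(\tau',\zeta,\vartheta')^p\d\vartheta'\d\zeta\d\tau',\qquad0<\xi<b(\tau).$$
By induction, $\underline Z$ dominates every Picard iterate of \eqref{eq-u} on this set, and so $\underline Z\ge u$ there.

Define $h$ by $\nu\Lambda(h)=\tau_1$. By \eqref{R}, $e^{\cL\xi_1}\le h^{(1-\delta)\beta/\alpha}$ for small $\eps$. By \eqref{measure}, \eqref{infinite} and Fatou's lemma,
$$\eps^{-1}\mu\big(h,h^{(1-\delta)\beta/\alpha}\big)\ge\frac1\omega\int_0^{\tau_1}\!\!\int_0^{\xi_1}\!\!\int_{|\vartheta|=1}Z^p\d\vartheta\d\xi\d\tau\longrightarrow\infty .$$
Since $\eps^\eta\Lambda(h)\log h$ has a positive limit, this contradicts Proposition \ref{apriori}(c).
\end{proof}

\section{Proof of Theorem \ref{thm-below}}\label{sec-below}

We again assume that $m=1$, and we take $t_0=0$ in the definition of $\mu$. Since $\eta<\eta_s$, Lemma \ref{kernel}(a) gives $\|G(t)\|_p=\|\Phi\|_p\,t^{-\gamma}<\infty$, with $\gamma=\sigma/p$.

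\begin{proof}[Proof of Theorem \ref{thm-below}(a)]
The Picard iterates of $U$ satisfy
$$\|U_{n+1}(t)\|_p\le\|\Phi\|_p\Big(t^{-\gamma}+\int_0^t(t-t')^{-\gamma}\|U_n(t')\|_p^p\d t'\Big).$$
Since $\gamma p=\sigma<1$, induction gives $\|U_n(t)\|_p\le2\|\Phi\|_pt^{-\gamma}$ for small $t$. So $T_U>0$. For $U$ and $x_0=0$ we have $\Theta(h,h^{\beta/\alpha})\ge h^{1-\sigma}$, and Lemma \ref{mass} shows that $T_U<\infty$. The same lemma gives
\begin{equation}\label{uloc}
\sup_{x_0}\int_0^h\!\!\int_{B(x_0,h^{\beta/\alpha})}U^p\d x\d t<\infty\qquad\text{for }h<T_U .
\end{equation}

Let $L:=\eps^{-\eta/(1-\sigma)}$. By scaling, $Z(t,x):=L^{1/\eta}V(Lt,L^{\beta/\alpha}x)$ is the minimal solution of \eqref{mild} whose initial function is the probability density $\varphi_L:=L^{\beta d/\alpha}\varphi(L^{\beta/\alpha}\,\cdot)$. Its lifespan is $T_\eps/L$. By Jensen's inequality $\varphi_L*U$ is a supersolution of this problem, and by \eqref{uloc} it is finite a.e.\ for $t<T_U$. So Theorem \ref{thm-complete} gives $T_\eps/L\ge T_U$ for every $\eps$.

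Suppose that $T_\eps/L>(1+\delta)h$ along a sequence $\eps\to0$, where $h>T_U$ and $\delta\in(0,1)$. By Fatou's lemma, $\liminf G(t)*\varphi_L\ge G(t)$ and then $\liminf Z\ge U$, for $x\ne0$. As $U\equiv\infty$ for $t>T_U$, the integral of $Z^p$ over $(0,h)\times B(0,h^{\beta/\alpha})$ tends to infinity. This contradicts Lemma \ref{mass} applied to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-below}(b)]
Now $\sigma=\beta d\eta/\alpha=1$. Take $\nu=\eps^\eta$. Let $Y$ be the minimal solution of
$$Y(\tau)=\|\Phi\|_p\Big(1+\int_0^\tau Y(\tau')^p\d\tau'\Big).$$
It is finite exactly for $\tau<\bar\tau:=(\eta\|\Phi\|_p^p)^{-1}$. By \eqref{eq-W} and Young's inequality,
$$\|W_{n+1}(\tau)\|_p\le(1+t)^\gamma\min\big\{\|\varphi\|_p,\ \|\Phi\|_pt^{-\gamma}\big\}+\|\Phi\|_p\int_0^\tau k_\eps\,\|W_n(\tau')\|_p^p\d\tau' .$$
The first term is bounded and tends to $\|\Phi\|_p$ for each $\tau>0$. Fix $\tau_0<\bar\tau$. By \eqref{k}, the functions $y_n:=(\|W_n\|_p-Y)_+$ satisfy the hypothesis of Lemma \ref{stable}. So for small $\eps$ we have $W(\tau)\in L^p$ for all $\tau<\tau_0$, and $\eps^\eta\Lambda(T_\eps)\ge\tau_0$.

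Suppose that $\eps^\eta\Lambda(T_\eps)>(1+\delta)\tau_1$ along a sequence $\eps\to0$, where $\tau_1>\bar\tau$ and $\delta\in(0,1)$. Put $Z(\tau,x):=\eps^{-1}t^{\beta d/\alpha}V(t,t^{\beta/\alpha}x)$. Since $\eps^\eta\,{\rm d}t'/t'\ge{\rm d}\tau'$, \eqref{mild} gives
$$Z(\tau,x)\ge\int_{\R^d}\Phi\big(x-t^{-\beta/\alpha}y\big)\varphi(y)\d y+\int_0^\tau\!\!\int_{\R^d}G\Big(1-\frac{t'}t,\ x-\Big(\frac{t'}t\Big)^{\beta/\alpha}y\Big)Z(\tau',y)^p\d y\d\tau' .$$
Here $t\to\infty$ and $t'/t\to0$. By Fatou's lemma, $\underline Z:=\liminf Z$ satisfies
$$\underline Z(\tau,x)\ge\Phi(x)\Big(1+\int_0^\tau\|\underline Z(\tau')\|_p^p\d\tau'\Big),\qquad x\neq0 .$$
Hence $\|\underline Z(\tau)\|_p\ge Y(\tau)$, and $\underline Z(\tau,x)=\infty$ for $\tau>\bar\tau$ and $x\ne0$. With $\eps^\eta\Lambda(h)=\tau_1$ and $x_0=0$ we conclude that
$$\eps^{-1}\mu(h,h^{\beta/\alpha})\ge\int_0^{\tau_1}\!\!\int_{B(0,1)}Z^p\d x\d\tau\longrightarrow\infty .$$
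This contradicts Proposition \ref{apriori}(b). Thus $\eps^\eta\Lambda(T_\eps)\to\bar\tau$.
\end{proof}

\end{document}
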